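\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{examples}[equation]{Examples}
\newtheorem{definition}[equation]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\iip}{ideal intersection property}
\newcommand{\riip}{regular ideal intersection property}
\newcommand{\bC}{\mathbb C}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Zi}{Z_{\mathrm{inv}}}
\newcommand{\go}{G^{(0)}}
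\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Iso}{\operatorname{Iso}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Regular ideals and quotients without the ideal intersection property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the essential cross-sectional $C^*$-algebra of a Fell bundle over an inverse semigroup, with arbitrary unit fibre $B$. We describe all regular ideals of $A$, assuming no intersection property. They correspond to the regular open sets in the spectrum of a commutative algebra of sums over finite conjugacy classes. We determine exactly which quotients by regular ideals have the \riip, and when $A$ is prime. For twisted \'etale groupoids this gives a topological form of Kleppner's condition. We also show that the \iip\ passes to quotients by regular ideals for every inclusion of $C^*$-algebras.
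\end{abstract}

\maketitle

\section{Introduction}

A $C^*$-subalgebra $B\subseteq A$ has the \emph{\iip} if it meets every non-zero ideal of $A$ non-trivially. It has the \emph{\riip} if it does so for the non-zero \emph{regular} ideals, those with $J=J^{\perp\perp}$. Brown, Fuller, Pitts and Reznikoff \cite{BFPR} proved two results about regular inclusions with a faithful invariant conditional expectation.
\begin{enumerate}
\item The \iip\ passes to quotients by regular ideals \cite[Theorem~4.2]{BFPR}.
\item Under the \riip, the regular ideals of $A$ correspond to the invariant regular ideals of $B$ \cite[Theorem~3.24]{BFPR}.
\end{enumerate}
Exel \cite{Exel} obtained the correspondence in (ii) without an expectation, assuming the \iip\ and a weak form of regularity. The sequel \cite{BFPR2} describes its inverse through pseudo-expectations and studies quotients of pseudo-Cartan inclusions.

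These descriptions of the regular ideals all assume an intersection property. It is natural to ask when that assumption holds, and what the regular ideals are when it fails. Kennedy, Kroell and Sehnem \cite{KKS} characterized the \riip\ and primeness for reduced crossed products by discrete groups, extending work of Geffen and Ursu \cite{GU} on minimal actions. For twisted group algebras, Omland \cite{Oml} showed that primeness is equivalent to Kleppner's condition. As far as we know, there has been no such characterization for general \'etale groupoids or Fell bundles.

We answer both questions for what we call \emph{essentially graded} inclusions. These include twisted and partial crossed products by discrete groups, Cartan inclusions, and the essential $C^*$-algebras of all twisted \'etale groupoids. We assume neither separability nor exactness, and $B$ need not be abelian. To such an inclusion we attach a commutative $C^*$-algebra $\cZ$ of \emph{class sums}. It contains the invariant part $\Zi$ of the center of the injective envelope $I(B)$. Our main result, Theorem~\ref{thm:main}, states that
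\[
Z(I(A))=I(\cZ),
\]
and gives an explicit isomorphism between the regular ideals of $A$ and those of $\cZ$. The correspondence in (ii) is the case $\cZ=\Zi$.

This leads to a necessary and sufficient form of the quotient theorem. If $J$ is regular and $\cZ(J)$ is the corresponding ideal of $\cZ$, then $B/(B\cap J)\subseteq A/J$ has the \riip\ if and only if $\cZ=\Zi+\cZ(J)$ (Theorem~\ref{thm:quot}). Nothing is assumed here about the ideals of the original inclusion. Separately, a short argument shows that (i) holds for every $C^*$-subalgebra, with no regularity and no expectation (Theorem~\ref{thm:free}).

For twisted groupoids, Theorem~\ref{thm:groupoid} expresses the \riip\ and primeness purely in terms of the topology of the twist. For non-abelian $B$ our criterion involves injective envelopes, and we do not obtain an analogue of the conditions on derivations in \cite{KKS}. Some hypothesis like a grading is to be expected. Indeed, a faithful trace on any unital $C^*$-algebra $A$ is a faithful invariant expectation for the regular inclusion $\bC\subseteq A$.

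Finding central elements through square-summable, conjugation-invariant Fourier coefficients goes back to Murray and von Neumann and to Kleppner \cite{Kle}. For measured groupoids it is carried out in \cite{BCDK}. The idea of replacing $B$ by $I(B)$ without changing $I(A)$ is due to Hamana \cite{Ham85} for group actions; see \cite{KKS2} for partial actions. The main additional step here is Proposition~\ref{prop:T}. It provides a substitute for the center-valued trace, although $A$ may have no traces.

The paper is arranged as follows. Section~\ref{s:prelim} lists the results we quote. Section~\ref{s:graded} develops Fourier coefficients for essentially graded inclusions, and Section~\ref{s:reg} proves the main theorem. Quotients are treated in Section~\ref{s:quot} and groupoids in Section~\ref{s:gpd}. Section~\ref{s:app} contains applications, including a counterexample to \cite[Theorem~7.7]{BFPR}.

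\section{Preliminaries on regular ideals and injective envelopes}\label{s:prelim}

Ideals are closed and two-sided. We write $X^\perp$ for the two-sided annihilator of $X$, and $X^{\perp_B}=X^\perp\cap B$. Square brackets denote closed linear span, and ``ucp'' means unital completely positive. A \emph{partition of unity} is a family of orthogonal projections with supremum $1$. A positive map is \emph{normal} if it preserves suprema of bounded increasing nets. We use the following facts.

\begin{itemize}
\item[(P1)] The injective envelope $I(C)$ of a $C^*$-algebra $C$ is monotone complete and contains the multiplier algebra of $C$. It is \emph{rigid}: the identity is its only ucp self-map fixing $C$. Moreover $C'\cap I(C)=Z(I(C))$ and $I(M_n(C))=M_n(I(C))$. If $C\subseteq C_1\subseteq I(C)$ is an intermediate $C^*$-algebra, then $I(C_1)=I(C)$. See \cite{Ham79,FP,SW}.
\item[(P2)] If $C_0\subseteq C$ is hereditary, the supremum in $I(C)$ of an approximate unit for $C_0$ is a projection $p$, the \emph{support} of $C_0$, and $I(C_0)=pI(C)p$ \cite[6.5]{Ham82t}.
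\item[(P3)] The support $p$ of an ideal $J\unlhd C$ is central, and $1-p$ is the support of $J^\perp$. Taking supports is a Boolean isomorphism from the regular ideals of $C$ onto the projections of $Z(I(C))$, with inverse $p\mapsto C\cap pI(C)$ \cite{Ham82c}.
\item[(P4)] In a monotone complete $C^*$-algebra $N$, each map $m\mapsto ama^*$ is normal \cite{SW}. In particular, if $0\le u_\lambda\uparrow p$ and $au_\lambda=0$ for all $\lambda$, then $ap=0$. Given a partition of unity $(k_i)$ and a bounded family $m_i\in k_iNk_i$, there is a unique $m$ with $mk_i=k_im=m_i$ for all $i$. We say $m$ is obtained by \emph{gluing}.
\item[(P5)] A commutative monotone complete $C^*$-algebra $N$ is injective both for ucp maps and for unital $*$-homomorphisms of commutative $C^*$-algebras. If $C\subseteq N$ is a unital subalgebra with the \iip, then $N=I(C)$ \cite{Gle,Gon}.
\item[(P6)] Let $\cH$ be a Hilbert module over such an $N$. Suppose that for each partition of unity $(h_i)$ in $N$ and each bounded family $(\xi_i)$ in $\cH$, there is $\xi\in\cH$ with $\xi h_i=\xi_ih_i$ for all $i$. Then each bounded $N$-linear map $\cH\to N$ is $\ip{\tau}{\cdot}$ for a unique $\tau\in\cH$ \cite[Theorem~5]{Kap}.
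\end{itemize}

\section{Essentially graded inclusions}\label{s:graded}

Let $(A,B)$ be an inclusion, so that $B$ contains an approximate unit for $A$. A \emph{slice} is a closed $B$-subbimodule $X\subseteq A$ such that $x^*x'$ and $x'x^*$ lie in $B$ for all $x,x'\in X$. For slices we write $XY$ for the closed span of the products; this is again a slice. Note that $X\cap B$ is an ideal of $B$.

\begin{definition}\label{def:graded}
The inclusion $(A,B)$ is \emph{essentially graded} if it is equipped with
\begin{enumerate}
\item a set $S$ of slices that contains $B$, is closed under products and adjoints, and has dense span in $A$; and
\item a faithful completely positive contraction $E\colon A\to I(B)$ that fixes $B$ and satisfies $E(xb)=0$ whenever $x\in X\in S$ and $b\in(X\cap B)^{\perp_B}$.
\end{enumerate}
\end{definition}

Elements of slices are normalizers, so such an inclusion is regular.

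\begin{examples}
The reduced $C^*$-algebra of a Fell bundle over a discrete group is essentially graded by the products of its fibres. This covers reduced twisted and partial crossed products. More generally, let $A$ be the essential crossed product of Kwa\'sniewski and Meyer \cite[Section~4]{KM} for a Fell bundle over a unital inverse semigroup. Then $A$ is essentially graded by the fibres and the canonical map $A\to M_{\mathrm{loc}}(B)\subseteq I(B)$. Groupoids are discussed in Section~\ref{s:gpd}.
\end{examples}

Fix an essentially graded inclusion. If $A$ is not unital, we adjoin a unit to $A$ and $B$ and add $\tilde B$ to $S$. The extension of $E$ is faithful, since $a\in\tilde A$ vanishes when $aB=0$. The injective envelopes are unchanged, and an ideal $K\unlhd\tilde B$ has the same support as $K\cap B$. So we assume $1\in B$. Put
\[
D=I(B),\qquad Z=Z(D)=C(\Omega).
\]
For $X\in S$, let $r_X,s_X,n_X\in Z$ be the supports of $XX^*$, $X^*X$ and $X\cap B$ respectively.

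We first construct an algebra in which to compute. Let $H$ be the Hilbert $D$-module obtained from $A\odot D$ with $\ip{a\otimes d}{a'\otimes d'}=d^*E(a^*a')d'$. Let $\cK=\cK(H)$ and $M=I(\cK)$. The left action of $A$ on $H$ is faithful, so $A\subseteq M$ by (P1). Let $e\in\cK$ be the projection onto $(1\otimes1)D$. Since $\cK=[Ae\cK eA]$,
\begin{equation}\label{eq:total}
m\in M\ \text{ and }\ mAe=0\quad\Longrightarrow\quad m=0.
\end{equation}
For $X\in S$, let $H_X$ be the closure of $X\odot D$ in $H$, and let $e_X\in M$ be the support of the hereditary subalgebra $\cK(H_X)\subseteq\cK$. Then $e_B=e$ and $e_Xxe=xe$ for $x\in X$. Hence $\bigvee_Xe_X=1$.

For $X_1,\dots,X_n\in S$, let $C(X_1,\dots,X_n)\subseteq M_n(A)$ be the $C^*$-algebra with entries $C_{ii}=B$ and $C_{ij}=X_iX_j^*$ for $i\ne j$.

\begin{lemma}\label{lem:unique}
Let $C=C(X_1,\dots,X_n)$. The inclusion $C\subseteq M_n(M)$ has a unique ucp extension $\iota\colon I(C)\to M_n(M)$, and $\iota$ is an injective $*$-homomorphism.
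\end{lemma}

\begin{proof}
For $W\in S$ and an index $j$, let $Y\subseteq A^n$ be the space of columns with $i$th entry in $C_{ij}W$. It is a $C$--$B$-bimodule with $Y^*Y\subseteq B$ and $YY^*\subseteq C$. Define $H_Y\subseteq H^n$ and $e_Y\in M_n(M)$ as above. Since $CH_Y\subseteq H_Y$, the projection $e_Y$ commutes with $C$. The spaces $Y$ have dense span in $A^n$, so $\bigvee_Ye_Y=1$.

By (P2), the injective envelope of $\left(\begin{smallmatrix}C&Y\\Y^*&B\end{smallmatrix}\right)$ has diagonal corners $I(C)$ and $D$. Computing there, $y\otimes d\mapsto yd$ preserves inner products and identifies $\cK(H_Y)$ with $[YDY^*]\subseteq I(C)$. Let $r\in Z(I(C))$ be the support of $[YY^*]$. Then
\[
[YY^*]\subseteq[YDY^*]\subseteq rI(C)=I([YY^*]).
\]
By (P1) and (P2), the identification extends to an isomorphism
\[
\kappa\colon e_YM_n(M)e_Y\to rI(C).
\]
For $c\in C$ we have $\kappa(ce_Y)=rc$, because both sides multiply $[YDY^*]$ in the same way.

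A ucp extension $\iota$ exists by injectivity. For any such $\iota$, the map $t\mapsto\kappa(e_Y\iota(t)e_Y)+(1-r)t$ is ucp and fixes $C$, so it is the identity. Thus $t\mapsto e_Y\iota(t)e_Y$ is multiplicative, and the Schwarz inequality gives $(1-e_Y)\iota(t)e_Y=0$. Therefore
\begin{equation}\label{eq:kappa}
\iota(t)e_Y=e_Y\iota(t)=\kappa^{-1}(rt).
\end{equation}
As $\bigvee_Ye_Y=1$, this determines $\iota$ and shows that it is multiplicative. It is injective because it is injective on $C$.
\end{proof}

Taking $n=1$, we regard $D$ as a subalgebra of $M$. By \eqref{eq:kappa}, $D$ commutes with each $e_X$, and $e_XMe_X=De_X\cong r_XD$. It follows that the inclusion $D\subseteq M$ is normal. Indeed, if $d_\lambda\uparrow d$ in $D$ and $m$ is the supremum in $M$, then $d-m\geq0$ and $e_X(d-m)e_X=0$ for every $X$. Also, the formula
\[
eme=E(m)e
\]
extends $E$ to a normal conditional expectation $M\to D$.

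For $X\in S$, let $\wh X\subseteq M$ be the $(1,2)$ entry of $\iota(I(C(X,B)))$. Thus $\wh X$ is a copy of the off-diagonal corner of the injective envelope of the linking algebra of $X$. Put $\cA=\sum_{X\in S}\wh X$, the algebraic sum.

\begin{lemma}\label{lem:rules}
Let $X,Y\in S$ and $m\in\wh X$.
\begin{enumerate}
\item $\wh B=D$, $\wh X^*=\wh{X^*}$, $\wh X^*\wh X\subseteq D$ and $\wh X\wh Y\subseteq\wh{XY}$. In particular, $\cA$ is a $*$-algebra.
\item $r_Xm=m=ms_X$. Hence $X^*m=0$ implies $m=0$.
\item $e_XMe=\wh Xe$, and $me=0$ implies $m=0$.
\item Suppose $K,K'\unlhd B$ have supports $p,p'$, with $Y^*KY\subseteq K'$ and $YK'Y^*\subseteq K$. Then $py=yp'$ for $y\in Y$.
\item $E(m)=mn_X=n_Xm$.
\item $E(y'^*ay)=y'^*E(a)y$ for $a\in\cA$ and $y,y'\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (P2) and uniqueness, the maps $\iota$ are compatible with passage to corners. The $2\times2$ corners of $C(X,B,Y^*)$ are $C(X,B)$, $C(Y,B)$ and $C(XY,B)$, which gives the product rule. The other statements are immediate.

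(ii) The unitary $\operatorname{diag}(1,2s_X-1)$ commutes with $C(X,B)$, and hence with its injective envelope. So $m=ms_X$. Similarly $m=r_Xm$.

(iii) For the first statement apply \eqref{eq:kappa} to the column with entries $X$ and $B$, whose projection is $e_X\oplus e$. The second holds because $m^*m\in D$.

(iv) For $b\in K$ we have $y^*bb^*y\in K'$, so $b^*y(1-p')=0$. Thus $py(1-p')=0$. Similarly $(1-p)yp'=0$.

(v) Let $x\in X$. For $b\in X\cap B$ we have $xb\in XX^*\subseteq B$, so $(x-E(x))b=0$. Hence $xn_X=E(x)n_X$. Definition~\ref{def:graded}(ii) gives $E(x)(1-n_X)=0$, so $E(x)=xn_X$. For $x,x'\in X$ we have $mx^*\in D$, and therefore
\[
E(m)x^*x'=mx^*E(x')=mn_Xx^*x'.
\]
By (ii), $E(m)=mn_X$. Taking adjoints gives the other equality.

(vi) We may suppose $a\in\wh X$. By (iv), $n_Xy=yn_{Y^*XY}$. Now apply (v).
\end{proof}

For $\xi\in Me$, define the \emph{coefficient} $\xi_X\in\wh X$ by $e_X\xi=\xi_Xe$. It is the unique element of $\wh X$ such that
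\[
E(x^*\xi)=x^*\xi_X\qquad(x\in X).
\]
The coefficients determine $\xi$. For $m\in M$ we write $m_X=(me)_X$, and for $\xi,\eta\in Me$ we write $\ip\xi\eta=E(\xi^*\eta)$.

Put $k_{X,Y}=n_{X^*Y}$. Then $k_{X,X}=s_X$, $k_{X,Y}=k_{Y,X}$ and $k_{X,Y}k_{Y,W}\le k_{X,W}$. So for $\omega\in\Omega$, the condition $k_{X,Y}(\omega)=1$ is an equivalence relation on $\{X:s_X(\omega)=1\}$. Its classes are the \emph{germs} at $\omega$. For a finite list $F=(X_1,\dots,X_n)$ in $S$, put
\[
l_j=s_{X_j}\prod_{i<j}(1-k_{X_i,X_j}).
\]
At each point these projections select the first representative of each germ occurring in $F$. Given a family $f=(f_X)_{X\in S}$ with $f_X\in\wh X$, put
\[
f_F=\sum_jf_{X_j}l_j,\qquad N_F(f)=\sum_jf_{X_j}^*f_{X_j}l_j .
\]

\begin{lemma}\label{lem:coeff}
Let $X,Y\in S$ and $\xi\in Me$.
\begin{enumerate}
\item If $m\in\wh Y$, then $m_X=mk_{X,Y}$. In particular, $Y\subseteq X$ implies $\wh Y\subseteq\wh X$.
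\item $\xi_Xk_{X,Y}=\xi_Yk_{X,Y}$.
\item $\ip\xi\xi=\sup_FN_F(\xi)$, and $N_F(\xi)$ increases with $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $k=k_{X,Y}$, and let $x\in X$ and $b\in X^*Y\cap B=Y^*X\cap B$.

(i) By Lemma~\ref{lem:rules}(v), $x^*m_X=x^*mk$, so $m_X=r_Xmk$. Since $mb\in[DX]$, we have $(1-r_X)mb=0$. Hence $(1-r_X)mk=0$.

(ii) Since $xb\in X\cap Y$, we have $b^*x^*\xi_X=E(b^*x^*\xi)=b^*x^*\xi_Y$. So $kx^*\xi_X=kx^*\xi_Y$. Both $x^*\xi_X\in D$ and $x^*\xi_Y\in\wh{X^*Y}$ commute with $k$. Thus $X^*(\xi_Xk-\xi_Yk)=0$, and $\xi_Yk\in\wh X$ by (i). Apply Lemma~\ref{lem:rules}(ii).

(iii) By (i) and (ii),
\begin{equation}\label{eq:fF}
(\xi_F)_X=\xi_X\sum_jl_jk_{X,X_j}.
\end{equation}
The sum is the indicator function of the points where the germ of $X$ occurs in $F$. So $\xi-\xi_Fe$ is annihilated by each $e_{X_j}$, and $\xi_Fe=e_F\xi$ for $e_F=\bigvee_je_{X_j}$. Since $l_il_jk_{X_i,X_j}=0$ for $i\neq j$, we obtain $N_F(\xi)=E(\xi_F^*\xi_F)=E(\xi^*e_F\xi)$. Finally, $e_F\uparrow1$.
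\end{proof}

\section{Regular ideals in essentially graded inclusions}\label{s:reg}

\begin{definition}
A \emph{class function} is a family $f=(f_X)_{X\in S}$ with $f_X\in\wh X$ such that, for all $X,Y\in S$,
\begin{itemize}
\item[(C1)] $f_Xk_{X,Y}=f_Yk_{X,Y}$;
\item[(C2)] $f_Xy=yf_{Y^*XY}$ for $y\in Y$;
\item[(C3)] $\sup_F\|N_F(f)\|<\infty$.
\end{itemize}
It is \emph{trivial} if $f_X=f_Xn_X$ for every $X$.
\end{definition}

By (C2), $v=f_X$ commutes with $B$, so $|v|\in Z$. In fact $v$ commutes with $D$. To see this, scale so that $\|v\|\le1$ and apply rigidity to $d\mapsto v^*dv+(1-v^*v)d$. This gives $v^*dv=v^*vd$, whence $(dv-vd)^*(dv-vd)=0$. By (C1), the number $|f_X|(\omega)$ depends only on the germ of $X$ at $\omega$, and $N_F(f)(\omega)$ is the sum of its squares over the germs occurring in $F$.

\begin{definition}
An element $w\in M$ is \emph{locally finite} if it commutes with $Z$ and there is a partition of unity $(k_i)$ in $Z$ with $wk_i\in\cA$ for all $i$. A \emph{class sum} is a locally finite element that commutes with $A$. Let $\cZ$ be the norm closure of the class sums, and put $\Zi=Z\cap A'$.
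\end{definition}

The class sums form a $*$-algebra containing $\Zi$, and $\Zi$ is monotone closed in $M$. For $\bC\subseteq C_r^*(\Gamma)$, the class sums are the linear combinations of sums over finite conjugacy classes of $\Gamma$. Any element of $M$ commuting with $B$ commutes with $Z$, by (P3) and (P4). Also, $E$ is faithful on $A'\cap M$ by \eqref{eq:total}.

Let $\cL$ be the set of $m\in M$ satisfying
\[
E(y'^*ama'y)=y'^*E(ama')y\qquad(a,a'\in\cA,\ Y\in S,\ y,y'\in Y).
\]
This is a norm-closed self-adjoint $\cA$-bimodule containing $\cA$, and hence is also an $A$-bimodule. By polarization, each side is a linear combination of normal positive maps of $m$. So $\cL$ is closed under suprema of bounded increasing nets. It follows that $\cL$ contains each locally finite $w$: if $w=w^*$, the finite sums of the elements $(w+\|w\|)k_i$ lie in $\cA$ and increase to $w+\|w\|$.

Let $\cH$ be the set of $\xi\in Me$ whose coefficients form a class function.

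\begin{lemma}\label{lem:central}
\begin{enumerate}
\item An element $\xi\in Me$ lies in $\cH$ if and only if
\begin{equation}\label{eq:inv}
E(y'^*ay\xi)=y'^*E(a\xi)y\qquad(a\in A,\ Y\in S,\ y,y'\in Y).
\end{equation}
\item If $m\in\cL$ commutes with $Z$, then $me\in\cH$ if and only if $m\in A'$. In that case $E(m)\in\Zi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Conditions (C1) and (C3) hold by Lemma~\ref{lem:coeff}. It suffices to test \eqref{eq:inv} on $a=x^*$ with $x\in X\in S$, where it reads
\[
y'^*x^*(y\xi_{Y^*XY}-\xi_Xy)=0 .
\]
The element in parentheses lies in $\wh{XY}$. By Lemma~\ref{lem:rules}(ii), the condition is equivalent to (C2).

(ii) Put $u=ym-my$. Since $m\in\cL$, condition \eqref{eq:inv} for $me$ says that $E(y'^*au)=0$. This certainly holds if $m\in A'$. Conversely, suppose it holds. Replacing $a$ by $y''a$ with $y''\in Y$ gives $s_YE(au)=0$. As $u=us_Y$, we get $E(au)=0$ for all $a\in A$, so $ue=0$ by \eqref{eq:total}. Thus $mae=ame$ for all $a\in A$. It follows that $(ma-am)Ae=0$, and $m\in A'$.

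Finally, $E(m)=m_B$, and (C1) and (C2) give $m_By=ym_{Y^*Y}=ym_Bs_Y=ym_B$.
\end{proof}

For $n\ge1$, let $\chi_n(t)=\min\{1,\max\{0,2nt-1\}\}$. These functions increase with $n$, vanish on $[0,1/2n]$, and equal $1$ on $[1/n,\infty)$.

\begin{lemma}\label{lem:trunc}
For each class function $f$ and each $n$, there is a class sum $f^{(n)}$ with coefficients $f_X\chi_n(|f_X|)$.
\end{lemma}

\begin{proof}
Put $\varepsilon=1/2n$ and $g_X=f_X\chi_n(|f_X|)$. Clearly $g$ satisfies (C1) and (C3). For $y,y'\in Y$ and $X'=Y^*XY$,
\[
y'^*|f_X|^2y=f_{X'}^*y'^*yf_{X'}=y'^*y|f_{X'}|^2 .
\]
So $|f_X|^2y=y|f_{X'}|^2$. By functional calculus, $g$ satisfies (C2).

Let $N=\sup_FN_F(f)\in Z$. The open sets $\{N-N_F(f)<\varepsilon^2\}$ have dense union in $\Omega$. Hence there are a partition of unity $(k_i)$ in $Z$ and lists $F_i$ with $(N-N_{F_i}(f))k_i\le\varepsilon^2$. Suppose $k_i(\omega)=1$ and the germ of $X$ at $\omega$ does not occur in $F_i$. Then $|f_X|(\omega)\le\varepsilon$, so $|g_X|(\omega)=0$. The computation \eqref{eq:fF} now shows that $w_i=g_{F_i}k_i$ has coefficients $g_Xk_i$.

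Write $F_i=(X_j)_j$. The algebra $Z$ is central in the $C^*$-algebra generated by $Z$ and the $g_{X_j}$. The triangle inequality in each irreducible representation of that algebra gives
\[
\|w_i\|\le\Big\|\sum_j|g_{X_j}|l_j\Big\|\le\|N\|/\varepsilon .
\]
Gluing the $w_i$ gives a locally finite element with coefficients $g_X$. It commutes with $A$ by Lemma~\ref{lem:central}(ii).
\end{proof}

We next place the class sums inside $I(A)$. Let $\wh A\subseteq M$ be the $C^*$-algebra generated by $\cA$ and $\cZ$.

\begin{proposition}\label{prop:embed}
The inclusion $A\subseteq I(A)$ extends to an embedding of $C^*$-algebras $\wh A\subseteq I(A)$, under which $\cZ\subseteq Z(I(A))$. If $K\unlhd B$ has support $h\in Z$, and $m\in I(A)$ satisfies $mK=0$, then $mh=0$.
\end{proposition}

\begin{proof}
Choose ucp maps $P\colon M\to I(A)$ and $R\colon I(A)\to M$ fixing $A$. By rigidity, $PR=\mathrm{id}$. By the uniqueness in Lemma~\ref{lem:unique}, $RP$ fixes $\cA$ pointwise, and so is an $\cA$-bimodule map. For a class sum $w$ with partition $(k_i)$, we have $RP(w)k_i=RP(wk_i)=wk_i$, so $RP(w)=w$. Thus $RP$ fixes two $*$-algebras generating $\wh A$, and by the multiplicative domain theorem it fixes $\wh A$. For $a\in\wh A$,
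\[
a^*a=RP(a)^*RP(a)\le R(P(a)^*P(a))\le RP(a^*a)=a^*a .
\]
As $R$ is injective, $P(a^*a)=P(a)^*P(a)$. So $P$ is an injective $*$-homomorphism on $\wh A$, and $P(\cZ)\subseteq A'\cap I(A)=Z(I(A))$.

With this identification $R$ is an $\wh A$-bimodule map. If $mK=0$, then $R(m)K=0$. Since $D\subseteq M$ is normal, $R(mh)=R(m)h=0$, and so $mh=0$.
\end{proof}

In particular, $\cZ$ is commutative. It remains to show that $\cZ$ detects every regular ideal of $A$. For this we project $A$ onto $\cZ$, using a Hilbert module structure on $\cH$.

\begin{lemma}\label{lem:H}
The space $\cH$ is a Hilbert $\Zi$-module satisfying the hypothesis of \textup{(P6)}. For $\xi\in\cH$ and $\eta=\xi-\xi^{(n)}e$, we have $\ip\eta\eta\le\Re\ip\xi\eta$.
\end{lemma}

\begin{proof}
By \eqref{eq:inv}, $\cH$ is a norm-closed right $\Zi$-module. Applying Lemma~\ref{lem:coeff}(iii) and interchanging suprema gives
\[
\ip\xi\xi=\sup_nE(\xi^{(n)*}\xi^{(n)}).
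\]
This lies in $\Zi$ by Lemma~\ref{lem:central}(ii). By polarization, all inner products lie in $\Zi$.

Elements of $\cH$ commute with $Z$, because their coefficients do. So a bounded family in $\cH$ can be glued in $M$ along a partition of unity $(h_i)$ in $\Zi$. The result lies in $Me$. It satisfies \eqref{eq:inv}, as one checks after multiplying by each $h_i$.

Since $\chi_n^2+(1-\chi_n)^2\le1$, Lemma~\ref{lem:coeff}(iii) gives $\ip{\xi-\eta}{\xi-\eta}+\ip\eta\eta\le\ip\xi\xi$. This is the stated inequality.
\end{proof}

\begin{lemma}\label{lem:Phi}
Let $0\ne d_0\in D_+$. There is a completely positive $\Zi$-linear contraction $\Phi\colon D\to\Zi$ such that $\Phi(d_0)\neq0$ and $\Phi(dz)=\Phi(d)\Phi(z)$ for $d\in D$ and $z\in Z$.
\end{lemma}

\begin{proof}
Choose a non-zero projection $p\in D$ and $t>0$ with $pd_0p\ge tp$. Let $c$ be the smallest projection of $\Zi$ dominating $p$. The $*$-homomorphism $\Zi c\to Zp$ given by $z\mapsto zp$ is injective. By (P5) it has a $*$-homomorphic left inverse, which extends to a ucp map $\Psi\colon pDp\to\Zi c$. Put $\Phi(d)=\Psi(pdp)$. Then $\Phi(d_0)\ge tc$, the algebra $Z$ lies in the multiplicative domain, and $\Phi(z)=zc$ for $z\in\Zi$.
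\end{proof}

\begin{proposition}\label{prop:T}
Let $\Phi$ be as in Lemma~\ref{lem:Phi}. For each $a\in A$ there is $T(a)\in\cZ$ such that
\[
\ip{T(a)e}{\xi}=\Phi(E(a^*\xi))\qquad(\xi\in\cH).
\]
\end{proposition}

\begin{proof}
By (P6), there is a linear map $\tau\colon A\to\cH$ with $\ip{\tau(a)}\xi=\Phi(E(a^*\xi))$ for $\xi\in\cH$.

\smallskip
\noindent\emph{Claim 1. If $a$ is in the span of $S$, there are a partition of unity $(h_i)$ in $\Zi$ and class sums $w_i$ with $\tau(a)h_i=w_ie$.}

By taking common refinements we may assume $a=x\in X\in S$. Write $\zeta=\tau(x)$ and $g=\Phi(|\zeta_X|)\in\Zi$. For $\eta=\zeta-\zeta^{(n)}e$, the multiplicativity of $\Phi$ gives
\[
\ip\zeta\eta=\Phi\big(x^*\zeta_X(1-\chi_n(|\zeta_X|))\big)=\Phi(x^*\zeta_X)(1-\chi_n(g)).
\]
By Lemma~\ref{lem:H}, $\zeta h=\zeta^{(n)}he$ for every projection $h\in\Zi$ supported in $\{g>1/n\}$. On the other hand,
\[
\ip\zeta\zeta=\Phi(x^*\zeta_X)\le\|x\|g
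\]
by the Schwarz inequality. So $\zeta h=0$ whenever $gh=0$. The sets $\{g>1/n\}$, together with the interior of $\{g=0\}$, have dense union in the spectrum of $\Zi$. This proves Claim~1.

\smallskip
\noindent\emph{Claim 2. If $\tau(a)h=we$ for a projection $h\in\Zi$ and a class sum $w$, then $\|w\|\le\|a\|$.}

For $z\in\cZ$, test against $\xi=wz^*ze\in\cH$. Since $z$ commutes with $A$ and $w$,
\[
E(z^*w^*wz)=h\,\Phi E\big((az)^*wz\big)\le\|a\|\,E(z^*z)^{1/2}E(z^*w^*wz)^{1/2}.
\]
Here we used the Cauchy--Schwarz inequality for $\Phi E$, and the fact that $\Phi(z_0)\le z_0$ for positive $z_0\in\Zi$. So $E(z^*w^*wz)\le\|a\|^2E(z^*z)$. Taking $z=(w^*w-\|a\|^2)_+$ gives $E(z^3)\le0$. As $E$ is faithful on $\cZ$, we have $z=0$. This proves Claim~2.

\smallskip
For $a$ in the span of $S$, we can therefore glue the elements $w_ih_i$. The result is a class sum $T(a)$ with $T(a)e=\tau(a)$ and $\|T(a)\|\le\|a\|$. The map $T$ is linear by \eqref{eq:total}, and it extends to $A$ by continuity.
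\end{proof}

\begin{theorem}\label{thm:main}
Let $(A,B)$ be an essentially graded inclusion. Then $Z(I(A))=I(\cZ)$. The map
\[
J\longmapsto\cZ(J):=\{z\in\cZ:zJ^\perp=0\}
\]
is a Boolean algebra isomorphism from the regular ideals of $A$ onto the regular ideals of the commutative algebra $\cZ$. Its inverse is
\[
K\longmapsto\{a\in A:aK^{\perp_{\cZ}}=0\}.
\]
In particular, $A$ is prime if and only if $\cZ=\bC$.
\end{theorem}

\begin{proof}
Let $J$ be a non-zero regular ideal. We show that $\cZ(J)\ne0$. Choose $0\neq a\in J_+$, and choose $\Phi$ with $\Phi(E(a))\ne0$. Put $z=T(a)$. Since $\ip{ze}e=\Phi(E(a))$, we have $z\neq0$.

Let $p$ be the supremum in $M$ of an approximate unit $(u_\lambda)$ for $J^\perp$. For $b\in J^\perp$ we have $b^*(1-p)b\le b^*(1-u_\lambda)b\to0$, so $pb=b$. By (P4), $p$ is a projection commuting with $A$ and $\cZ$, and $ap=0$. For positive $z'\in\cZ$, the elements $u_\lambda z'\in\cL$ increase to $pz'$. Hence $pz\in\cL\cap A'$, and $pze\in\cH$ by Lemma~\ref{lem:central}. Therefore
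\[
E(z^*pz)=\ip{ze}{pze}=\Phi(E(apz))=0 .
\]
By faithfulness, $pz=0$. So $zJ^\perp=0$, as required.

If $\pi\in Z(I(A))$ is the support of $J$, then $\cZ(J)=\cZ\cap\pi Z(I(A))$ by (P3) and (P4). We have thus shown that every non-zero projection of $Z(I(A))$ dominates a non-zero positive element of $\cZ$. Every non-zero ideal of $Z(I(A))$ contains a non-zero projection, so $Z(I(A))=I(\cZ)$ by (P5). The remaining statements follow by applying (P3) to both $A$ and $\cZ$.
\end{proof}

\section{Quotients by regular ideals}\label{s:quot}

The first two results of this section need no grading. We begin by removing the regularity and expectation hypotheses from \cite[Theorem~4.2]{BFPR}.

\begin{theorem}\label{thm:free}
Let $J$ be an ideal in a $C^*$-algebra $A$. The following are equivalent.
\begin{enumerate}
\item $J$ is regular.
\item For every $C^*$-subalgebra $B\subseteq A$ with the \iip, $B/(B\cap J)\subseteq A/J$ has the \iip.
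\item For every $C^*$-subalgebra $B\subseteq A$ with the \riip, $B/(B\cap J)\subseteq A/J$ has the \riip.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $J$ be regular, and let $L\supseteq J$ be an ideal such that $L/J$ meets the image of $B$ trivially. Then $L\cap B\subseteq J$, so $(L\cap J^\perp)\cap B=0$. If $B$ has the \iip, then $L\cap J^\perp=0$, whence $L\subseteq J^{\perp\perp}=J$. This proves (ii).

If $L/J$ is regular, write it as the annihilator of an ideal $L_1/J$. Then
\[
L=\{a:aL_1\subseteq J\}=(L_1\cap J^\perp)^\perp .
\]
So $L\cap J^\perp$ is regular, and the same argument proves (iii).

Conversely, suppose $J$ is not regular. The essential ideal $B=J+J^\perp$ has the \iip. The annihilator of $B/J$ in $A/J$ is a regular ideal that meets $B/J$ trivially and contains $J^{\perp\perp}/J\ne0$. So (ii) and (iii) both fail.
\end{proof}

The next statement is Exel's \cite[Corollary~4.5]{Exel}, with the \riip\ in place of the \iip. The proof is essentially his. An ideal $K\unlhd B$ is \emph{invariant} if $nKn^*\subseteq K$ for every normalizer $n$.

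\begin{proposition}\label{prop:exel}
A regular inclusion $(A,B)$ has the \riip\ if and only if $J\mapsto J\cap B$ is a Boolean isomorphism from the regular ideals of $A$ onto the invariant regular ideals of $B$.
\end{proposition}

\begin{proof}
Injectivity of the map implies the \riip. Conversely, assume the \riip. For an invariant ideal $K$ we have $[AK]=[KA]$ by \cite[Proposition~4.2]{Exel}, so $K^\perp$ is a regular ideal of $A$.

Let $J$ be regular and $K=J\cap B$. The regular ideal $J\cap K^\perp$ meets $B$ trivially, so $K^\perp=J^\perp$. Thus
\[
J=(J\cap B)^{\perp\perp}\qquad\text{and}\qquad J^\perp\cap B=(J\cap B)^{\perp_B}.
\]
Applied to $J^\perp$, the second identity shows that $J\cap B$ is regular. Applied to $K^\perp$ for an invariant regular ideal $K$, it gives $K^{\perp\perp}\cap B=K$. So $J\mapsto J\cap B$ and $K\mapsto K^{\perp\perp}$ are mutually inverse order isomorphisms.
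\end{proof}

For essentially graded inclusions we can drop the remaining hypothesis, and decide exactly which quotients have the \riip.

\begin{theorem}\label{thm:quot}
Let $(A,B)$ be essentially graded and let $J\unlhd A$ be regular. Then $B/(B\cap J)\subseteq A/J$ has the \riip\ if and only if $\cZ=\Zi+\cZ(J)$.
\end{theorem}

\begin{proof}
Let $\rho\in Z(I(A))$ be the support of $J^\perp$. The stated condition says that $\cZ\rho=\Zi\rho$. The quotient inclusion is $B\rho\subseteq A\rho$, and $J^\perp\subseteq A\rho\subseteq\rho I(A)=I(J^\perp)$. So the regular ideals of $A\rho$ are the ideals $A\rho\cap\pi I(A)$, for central projections $\pi\le\rho$. The argument below applies equally to $A$ and $B$ before units are adjoined.

Suppose $\cZ\rho=\Zi\rho$ and $0\neq\pi\le\rho$. By Theorem~\ref{thm:main}, $\pi$ dominates a non-zero positive element of $\cZ$, which has the form $z_0\rho$ with $0\le z_0\in\Zi$. A suitable spectral projection $h\in\Zi$ of $z_0$ satisfies $0\ne h\rho\le\pi$. Let $K=B\cap hD$. Then $K\rho\subseteq\pi I(A)$, and $K\rho\neq0$ by Proposition~\ref{prop:embed}. So the quotient has the \riip.

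Conversely, assume the quotient has the \riip, and let $\pi\le\rho$ be a central projection. Put $K=\{b\in B:b(\rho-\pi)=0\}$. This ideal is invariant, so its support $h$ lies in $\Zi$ by Lemma~\ref{lem:rules}(iv). Proposition~\ref{prop:embed} gives $h\rho\le\pi$. Suppose $\pi'=\pi-h\rho$ is non-zero. Then there is $b\in B$ with $0\neq b\rho=b\pi'$. But then $b\in K$, so $b\rho=bh\pi'=0$, a contradiction. Hence $\pi=h\rho$. The $C^*$-algebra $\Zi\rho$ therefore contains all projections of $Z(I(A))\rho$, and so $\Zi\rho=Z(I(A))\rho\supseteq\cZ\rho$.
\end{proof}

\begin{corollary}\label{cor:riip}
For an essentially graded inclusion $(A,B)$, the following are equivalent.
\begin{enumerate}
\item $(A,B)$ has the \riip.
\item $J\mapsto J\cap B$ is an isomorphism from the regular ideals of $A$ onto the invariant regular ideals of $B$.
\item $\cZ=\Zi$.
\item Every class function is trivial.
\end{enumerate}
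Moreover, $A$ is prime if and only if these conditions hold and $\Zi=\bC$.
\end{corollary}

\begin{proof}
The first three are equivalent by Proposition~\ref{prop:exel} and Theorem~\ref{thm:quot} with $J=0$. An element $z\in\Zi$ has coefficients $zn_X$, which form a trivial class function. If $f$ is non-trivial, then so are the coefficients of $f^{(n)}$ for large $n$. Thus (iii) implies (iv).

If (iv) holds and $w$ is a class sum, then $w_X=w_Xn_X=w_Bn_X$ by (C1). So $we=E(w)e$. Since $E(w)\in\Zi$, \eqref{eq:total} gives $w=E(w)$. The last statement follows from Theorem~\ref{thm:main}.
\end{proof}

\section{$C^*$-algebras of twisted \'etale groupoids}\label{s:gpd}

Let $G$ be an \'etale groupoid with locally compact Hausdorff unit space, and let $q\colon\Sigma\to G$ be a twist. We do not assume that $G$ is Hausdorff or second countable. Let $B=C_0(\go)$ and let $A=C^*_{\mathrm{ess}}(\Sigma;G)$ be the essential algebra of \cite[Section~7]{KM}. When $G$ is Hausdorff, $A=C^*_r(\Sigma;G)$. By a \emph{section} we mean a function $f$ on $\Sigma$ with $f(t\sigma)=\bar tf(\sigma)$ for $t\in\bT$.

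For each open bisection $U$ over which $\Sigma$ is trivial, the $C_0$-sections over $U$ form a slice $X_U$. These slices make $(A,B)$ essentially graded, with $E$ given by restriction to $\go$.

Say that a property holds \emph{generically} if it holds off a meagre set. For a locally compact Hausdorff space $W$, the algebra $I(C_0(W))$ consists of the bounded Borel functions modulo generic equality \cite{Gon}. In the present setting, each algebra $C$ of Lemma~\ref{lem:unique} has an essential ideal that is a finite direct sum of matrix algebras over commutative algebras. So $I(C)$ is obtained by replacing continuous sections with classes of bounded Borel sections. Thus $\wh{X_U}$ consists of the classes of bounded Borel sections over $U$, products are given by convolution, and $k_{X_U,X_V}$ is the indicator function of $s(U\cap V)$.

A class function is therefore a family $(f_U)$ of bounded Borel sections with the following properties.
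\begin{itemize}
\item[(C1)] $f_U=f_V$ generically over $U\cap V$.
\item[(C2)] Generically, $f_U$ vanishes off the isotropy $\Iso(G)$, and $f_{V^{-1}UV}(\tau^{-1}\sigma\tau)=f_U(\sigma)$, where $\tau$ lies over a given bisection $V$.
\item[(C3)] There is a constant $c$ such that, for any finite union of the bisections, the sum of $|f|^2$ over its points with source $x$ is generically at most $c$.
\end{itemize}
It is trivial when each $f_U$ vanishes generically off $\go$. We now eliminate the Borel sections from the criterion.

\begin{definition}
The \emph{width} of an open set $C\subseteq G$ is the supremum of those $n$ for which $C$ contains $n$ pairwise disjoint non-empty open bisections with the same source set. If $G$ is Hausdorff, it equals $\sup_x|C\cap s^{-1}(x)|$.

An \emph{obstruction} is a non-empty open set $O\subseteq\Sigma$ such that
\begin{enumerate}
\item $q(O)\subseteq\Iso(G)\setminus\go$, and $q(O)$ has finite width;
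\item $\tau^{-1}\sigma\tau\in O$ whenever $\sigma\in O$, $\tau\in\Sigma$ and $r(\tau)=s(\sigma)$;
\item $O\cap tO=\emptyset$ whenever $t\in\bT$ and $\Re t\le0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:groupoid}
The inclusion $C_0(\go)\subseteq C^*_{\mathrm{ess}}(\Sigma;G)$ has the \riip\ if and only if there is no obstruction. The algebra $C^*_{\mathrm{ess}}(\Sigma;G)$ is prime if and only if there is no obstruction and every non-empty open invariant subset of $\go$ is dense.
\end{theorem}

\begin{proof}
Given an obstruction $O$, define
\[
f(\sigma)=\int_\bT t\,1_O(t\sigma)\,dt .
\]
This is a bounded conjugation-invariant section vanishing off $q^{-1}(q(O))$. It is Borel, being a linear combination of lower semicontinuous functions. By (iii), $\Re f(\sigma)>0$ for $\sigma\in O$. The restrictions of $f$ to bisections satisfy (C1) and (C2).

To check (C3), take bisections $U_1,\dots,U_n$ and a unit $x$ outside the boundaries of the open sets $s(U_i\cap U_j)$. The distinct points of $q(O)\cap\bigcup_jU_j$ with source $x$ have pairwise disjoint neighbourhoods, so their number is at most the width of $q(O)$. Thus $f$ is a non-trivial class function.

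Conversely, let $(f_U)$ be a non-trivial class function. Put $G_1=\Iso(G)^\circ\setminus\overline{\go}$, an open conjugation-invariant set. The boundaries of $\Iso(G)$ and $\go$ are nowhere dense, so some $f_U$ is non-zero on a non-meagre set over $G_1$. Rotating by $\bT$, we find $\varepsilon>0$ such that $f_U$ takes values in
\[
Q=\{z\in\bC:|z|>\varepsilon,\ |\arg z|<\pi/8\}
\]
on a non-meagre subset of $q^{-1}(U\cap G_1)$. Let $O$ be the set of $\sigma\in q^{-1}(G_1)$ having an open neighbourhood, lying over some bisection $V$, on which $f_V\in Q$ generically.

The set $O$ is open, and it is non-empty because Borel sets have the Baire property. Conjugation along a bisection is a homeomorphism between open subsets of $q^{-1}(G_1)$, so (C2) gives (ii). If $\sigma$ and $t\sigma$ lie in $O$, then by (C1) some value $z$ satisfies $z\in Q$ and $\bar tz\in Q$. Hence $|\arg t|<\pi/4$, which gives (iii). Finally, suppose $V_1,\dots,V_n\subseteq q(O)$ are disjoint non-empty open bisections with the same source set. After shrinking that set, $|f_{V_j}|>\varepsilon$ generically for each $j$. By (C3), $n\varepsilon^2\le c$. So $O$ is an obstruction.

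Both statements now follow from Corollary~\ref{cor:riip}, since the projections of $\Zi$ correspond to the invariant regular open subsets of $\go$.
\end{proof}

\begin{corollary}\label{cor:icc}
The inclusion $C_0(\go)\subseteq C^*_{\mathrm{ess}}(G)$ has the \riip\ if and only if every non-empty open conjugation-invariant subset of $\Iso(G)\setminus\go$ has infinite width.
\end{corollary}

\begin{proof}
If $C$ is such a set of finite width, then $C\times\{t:|\arg t|<\pi/4\}$ is an obstruction in $G\times\bT$. Conversely, the image in $G$ of an obstruction is such a set of finite width.
\end{proof}

\section{Applications}\label{s:app}

\subsection{Fell bundles over groups}
Let $(B_g)_{g\in\Gamma}$ be a saturated Fell bundle over a discrete group. Take $S=\{B_g:g\in\Gamma\}$. Then $k_{B_g,B_h}=0$ for $g\neq h$, and Corollary~\ref{cor:riip} takes the following form.

\begin{corollary}
The unit fibre has the \riip\ in the reduced $C^*$-algebra of $(B_g)$ if and only if every family $f_g\in\wh{B_g}$ satisfying
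\[
f_gy=yf_{h^{-1}gh}\quad(y\in B_h)\qquad\text{and}\qquad\sup_{F\text{ finite}}\Big\|\sum_{g\in F}f_g^*f_g\Big\|<\infty
\]
vanishes off the identity of $\Gamma$.
\end{corollary}

For a twisted crossed product, $\wh{B_g}=I(B)u_g$. In the untwisted case this is another form of the criterion of \cite{KKS}, and Theorem~\ref{thm:main} also gives the regular ideals when the criterion fails.

If $B=\bC$, then $T$ fixes the center of $A=C^*_r(\Gamma,\sigma)$, so $\cZ=Z(A)$. The regular ideals of a reduced twisted group algebra therefore correspond to the regular open subsets of the spectrum of its center. This contains the primeness theorem of \cite{Oml}.

\subsection{Settings where the two intersection properties coincide}
The next result applies to the groupoids of graphs and higher-rank graphs, with their degree cocycles. It contains \cite[Corollary~7.9]{BFPR}.

\begin{corollary}\label{cor:cocycle}
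Let $G$ be a Hausdorff \'etale groupoid, and let $\Gamma$ be a discrete group whose conjugacy classes are finite. Suppose there is a continuous cocycle $c\colon G\to\Gamma$ that is injective on each isotropy group. Then the following are equivalent:
\begin{enumerate}
\item $\Iso(G)^\circ=\go$;
\item $C_0(\go)\subseteq C^*_r(G)$ has the \iip;
\item $C_0(\go)\subseteq C^*_r(G)$ has the \riip.
\end{enumerate}
\end{corollary}

\begin{proof}
That (i) implies (ii) is the usual uniqueness theorem; see \cite[Section~7]{KM}. Clearly (ii) implies (iii). Suppose $\gamma\in\Iso(G)^\circ\setminus\go$, and let $F$ be the conjugacy class of $c(\gamma)$. Then $\Iso(G)^\circ\cap c^{-1}(F)$ is non-empty, open, conjugation-invariant and disjoint from $\go$. Its width is at most $|F|$. By Corollary~\ref{cor:icc}, (iii) fails.
\end{proof}

It is not enough to assume that the isotropy is abelian and clopen.

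\begin{example}
Let $\Lambda=\bigoplus_\bZ\bZ/2\bZ$, and let the lamplighter group $\Lambda\rtimes\bZ$ act on $\bT$ through an irrational rotation action of $\bZ$. The transformation groupoid $G$ has isotropy $\Lambda\times\bT$, which is abelian and clopen.

Let $C\subseteq\Iso(G)\setminus\go$ be non-empty, open and conjugation-invariant. It contains a set $\{\lambda\}\times W$ with $\lambda\ne0$ and $W$ non-empty and open. Each orbit visits $W$ infinitely often, and the shifts of $\lambda$ are distinct. So $C$ has infinite width. By Corollary~\ref{cor:icc}, $C(\bT)\subseteq C^*_r(G)$ has the \riip. However, since $\Lambda\rtimes\bZ$ is amenable, there is a quotient map $C^*_r(G)\to C(\bT)\rtimes\bZ$. It is injective on $C(\bT)$ and annihilates $1-u_\lambda$. So the \iip\ fails.

The relative commutant $C(\bT)^c=C(\bT\times\wh\Lambda)$ is Cartan in $C^*_r(G)$, because $\bZ$ acts freely on $\bT\times\wh\Lambda$. Hence Theorem~7.7 and Corollary~7.10 of \cite{BFPR} do not hold as stated. The proof there applies \cite[Theorem~3.24]{BFPR} to a regular ideal of the relative commutant that need not be invariant.
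\end{example}

\end{document}
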